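\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{K-Semistability of Sasakian manifolds from the Bergman kernel of the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\del}}
\newcommand{\ddb}{i\del\dbar}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\begin{abstract}
We give a short proof of the Collins--Sz\'ekelyhidi lower bound for the
Calabi functional of a Sasakian manifold, and hence of the K-semistability
of Sasakian manifolds with constant scalar curvature. The proof uses one
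Bergman kernel on the cone and the law of large numbers. It treats
rational and irrational Reeb fields alike, and needs no orbifolds,
Riemann--Roch theorem or Chow weights.
\end{abstract}

\maketitle

\section{Introduction}

A basic principle of K\"ahler geometry is that a metric of constant scalar
curvature forces algebraic stability. Donaldson \cite{Don} gave this a
quantitative form: on a polarized manifold, each test configuration yields
a lower bound for the Calabi functional in terms of its Futaki invariant.
Ross--Thomas \cite{RT1,RT2} extended his argument to orbifolds with cyclic
stabilizers, which covers quasi-regular Sasakian manifolds.

An irregular Sasakian manifold has no quotient orbifold.
Collins--Sz\'ekelyhidi \cite{CS} defined K-semistability on its affine cone
instead, using the index character of Martelli--Sparks--Yau \cite{MSY}, and
proved Donaldson's inequality there. The purpose of this paper is to give
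a simpler proof of their inequality, which is Theorem~\ref{main} below. Its
principal consequence is the following.

\begin{cor}[Collins--Sz\'ekelyhidi]\label{maincor}
If a compact Sasakian manifold has constant scalar curvature, then its
cone, polarized by the Reeb field, is K-semistable.
\end{cor}

The proof in \cite{CS} approximates the Reeb field by rational ones,
deforms the metric accordingly \cite{HS}, and applies the theorem of
Ross--Thomas. That theorem rests in turn on the expansion of weighted
Bergman kernels on orbifolds, on orbifold Riemann--Roch, and on Donaldson's
comparison with an integral over the central fibre. Later work has used
the inequality as an input \cite{BvC}. When the cone also has a regular
Reeb field, stronger stability results for smooth test configurations have
been obtained from the coercivity of the Mabuchi energy \cite{ACL,JP}. We
know of no other proof of the inequality in full generality.

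We keep Donaldson's outline, in which a Bergman expansion is combined with
an inequality for the leading coefficient of the total weight, but we
change both ingredients. First, we use a single Hilbert space, the
completion of the coordinate ring for the Gaussian weight $e^{-r^2/2}$.
The semiclassical limit becomes the limit $r\to\infty$, which takes place
at smooth points and is blind to the rationality of the Reeb field.
Second, we obtain the weight inequality by counting. A test configuration
filters the coordinate ring. At a point $x$ the peak function has a mean
weight $h(x)$, and by the law of large numbers its $q$-th power lies almost
entirely in the step of the filtration of weight about $qh(x)$. This bounds
the dimension of each step from below, with no geometry on the central
fibre. The one substantial analytic result that we quote is the
H\"ormander--Demailly estimate for $\dbar$. From algebra we need the
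Hilbert--Serre theorem and the finiteness of normalization.

Several of the ideas have earlier sources. Section~\ref{sec:bergman} is
Tian's peak section method \cite{Tian}, as refined by Ruan \cite{Ruan} and
Lu \cite{Lu}; see also \cite{HKSX}. Kernels on Sasakian cones are discussed
in \cite{FO}, and full expansions for Szeg\H{o}-type kernels on the link are
proved in \cite{HHMS,CHH}. The use of filtrations for test configurations
follows Witt Nystr\"om \cite{WN} and Sz\'ekelyhidi \cite{Sz}. The function
$h$ is an analogue of the weighted Bergman kernels of Finski \cite{Fin}, who
also exploits their behaviour under multiplication. Lemma~\ref{count} is an
elementary, one-sided relative of the results of \cite{His,Fin} on the
distribution of weights, and its truncation step is the typical subspace
argument of information theory.

In Section~\ref{sec:background} we recall the definitions.
Sections~\ref{sec:bergman} and~\ref{sec:weights} contain the two
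ingredients and are independent of each other. In Section~\ref{sec:proof}
we combine them to prove the theorem.

\section{Background}\label{sec:background}

\subsection{Polarized affine varieties and the Calabi functional}

Let $Y$ be an affine variety of dimension $m=n+1\geq2$ such that
$Y^*=Y\setminus\{0\}$ is smooth. A Reeb field $\xi$, lying in the Lie
algebra of a torus $T$ of automorphisms, grades the coordinate ring by real
numbers:
\[
\cH=\bigoplus_{\lambda\geq0}\cH_\lambda,\qquad \cH_0=\C .
\]
A K\"ahler metric $\Omega$ on $Y^*$ is \emph{compatible} with $\xi$ if
$\Omega=\ddb\vp$, where $\vp=r^2/2$ for a $\xi$-invariant function $r>0$
with $\xi=J(r\del_r)$. The flow of $r\del_r$ gives dilations
$y\mapsto\rho y$, with $r(\rho y)=\rho\,r(y)$ and
$f(\rho y)=\rho^\lambda f(y)$ for $f\in\cH_\lambda$. The link $S=\{r=1\}$ is a
compact Sasakian manifold.

Let $R_\Omega=-\vp^{a\bar b}\del_a\del_{\bar b}\log\det(\vp_{c\bar d})$ be
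the scalar curvature, and $\hat R_\Omega$ its average over $S$. The Calabi
functional is
\[
\Cal_Y(\Omega)=\Big(\int_{\{r\leq1\}}
(r^2R_\Omega-\hat R_\Omega)^2\,\Omega^m\Big)^{1/2}.
\]
It vanishes exactly when $S$ has constant scalar curvature.

For a strictly plurisubharmonic function $u$ put
$d\nu_u=(\ddb u)^m/((2\pi)^m m!)$, and write $\nu=\nu_\vp$. By homogeneity,
$d\nu$ is the product of $\vp^n\,d\vp$ and a smooth measure on $S$. The
function $\sigma=\vp R_\Omega/2$ is invariant under dilations. With
$\hat\sigma=\hat R_\Omega/4$, integration in $\vp$ gives
\begin{equation}\label{cal}
\int_{Y^*}(\sigma-\hat\sigma)^2e^{-\tau\vp}\,d\nu
=\frac{\Cal_Y(\Omega)^2}{16\,\pi^m\tau^m}\qquad(\tau>0).
\end{equation}
Unless otherwise indicated, norms and inner products refer to
$L^2(Y^*,e^{-\vp}d\nu)$. The spaces $\cH_\lambda$ are mutually orthogonal,
because the flow of $\xi$ preserves the measure.

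\subsection{Test configurations and the Donaldson--Futaki invariant}

A $T$-equivariant test configuration \cite{CS} is given by nonconstant
$T$-homogeneous functions $X_j\in\cH_{d_j}$, finite in number, which generate
$\cH$ in high degrees, together with integer weights $v_j$. Replacing $\cH$
by the subalgebra generated by the $X_j$ changes neither $Y^*$ nor the
coefficients defined below. We do not assume that $Y$ is normal, so we may
suppose that the $X_j$ generate $\cH$.

Let $\cF^b\subset\cH$ be the span of the monomials $\prod X_j^{k_j}$ with
$\sum k_jv_j\geq b$. The central fibre $Y_0$ has coordinate ring
$\bigoplus_b\cF^b/\cF^{>b}$, and the generator $\eta$ of the induced
$\C^*$-action has weight $b$ on the $b$-th summand. (This is the sign
convention of \cite[\S6]{CS}.) The Gram--Schmidt process in each
$\cH_\lambda$ gives an orthonormal basis $(f_i)$ of $\cH$ and numbers
$\lambda_i,w_i$ such that
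\[
f_i\in\cH_{\lambda_i},\qquad \cF^b=\operatorname{span}\{f_i:w_i\geq b\}.
\]
From the definition, for some constant $C$,
\begin{equation}\label{filt}
\cF^b\cdot\cF^{b'}\subset\cF^{b+b'},\qquad |w_i|\leq C\lambda_i .
\end{equation}

The index and weight characters of $Y_0$ are
$Z_p(t)=\sum_iw_i^pe^{-t\lambda_i}$ for $p=0,1,2$. By the Hilbert--Serre
theorem \cite[Theorem 8.20]{MS}, $\sum_ie^{sw_i-t\lambda_i}$ is a finite sum
of exponentials divided by $\prod_j(1-e^{sv_j-td_j})$. Hence the $Z_p$ are
meromorphic at $t=0$, and one defines $a_0,a_1,b_0,b_1,c_0$ by
\begin{equation}\label{chars}
\begin{gathered}
Z_0=\frac{a_0\,n!}{t^{m}}+\frac{a_1(n-1)!}{t^{m-1}}+\cdots,\qquad
Z_1=\frac{b_0\,m!}{t^{m+1}}+\frac{b_1\,n!}{t^{m}}+\cdots,\\
Z_2=\frac{c_0\,(m+1)!}{t^{m+2}}+\cdots.
\end{gathered}
\end{equation}
We will see in \eqref{vol} that $Z_0$ does have a pole of order $m$, with
$a_0>0$. The bounds on the other two poles then follow from \eqref{filt}.
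The Donaldson--Futaki invariant and the norm are
\[
\Fut(Y_0,\xi,\eta)=\frac{a_1}{a_0}b_0-b_1,\qquad
\|\eta\|_\xi^2=c_0-\frac{b_0^2}{a_0},
\]
and $(Y,\xi)$ is \emph{K-semistable} if $\Fut\geq0$ for all such $T$ and all
test configurations.

These definitions make sense for real weights $v_j$, which we allow from
now on. Replacing $v_j$ by $v_j+cd_j$ keeps the basis $(f_i)$ and replaces
$w_i$ by $w_i+c\lambda_i$. Differentiating \eqref{chars} in $t$ shows that
\begin{equation}\label{shift}
(b_0,\,b_1,\,c_0)\longmapsto(b_0+ca_0,\ b_1+ca_1,\ c_0+2cb_0+c^2a_0),
\end{equation}
so $\Fut$ and $\|\eta\|_\xi$ are unchanged.

\section{The Bergman Kernel of a Polarized Affine Variety}\label{sec:bergman}

Let $E$ be the closure of $\cH$ in $L^2$. Its elements are holomorphic on
$Y^*$, and its Bergman kernel $K=\sum_i|f_i|^2$ converges there locally
uniformly with all derivatives. Since $1\in\cH$, we have $K>0$. Put
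\[
\psi=\log K,\qquad B=Ke^{-\vp},\qquad p_i=|f_i|^2/K .
\]
At each point the $p_i$ form a probability distribution. We consider the
mean degree and the mean weight,
\[
\ell=\sum_i\lambda_ip_i=\tfrac12\,r\del_r\psi,\qquad h=\sum_iw_ip_i .
\]
All exponential moments of the degree are finite, because
$\sum_ie^{\epsilon\lambda_i}|f_i(y)|^2=K(e^{\epsilon/2}y)$. By \eqref{filt} the
same holds for the weight, and $|h|\leq C\ell$.

\begin{prop}\label{bergman}
Uniformly as $\vp\to\infty$,
\[
B=1+\frac{\sigma}{\vp}+o(\vp^{-1}),\qquad \ell=\vp+o(1),\qquad
d\nu_\psi=\big(1+o(\vp^{-1})\big)\,d\nu .
\]
\end{prop}

We use the H\"ormander--Demailly estimate \cite[Th\'eor\`eme 4.1]{Dem} in the
following form. Let $(M,\Omega)$ be a K\"ahler manifold which carries some
complete K\"ahler metric, and let $\Phi$ be smooth with
$\Ric(\Omega)+\ddb\Phi\geq\Omega/2$. If $\beta$ is a $\dbar$-closed
$(0,1)$-form in $L^2(e^{-\Phi}\Omega^m)$, then $\beta=\dbar v$ with
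$\int|v|^2e^{-\Phi}\Omega^m\leq C\int|\beta|^2e^{-\Phi}\Omega^m$, for a universal
constant $C$.

\begin{lem}\label{dbar}
There is a constant $C$ such that
$\operatorname{dist}(u,E)\leq C\|\dbar u\|$ for every smooth function $u$
with compact support in $\{\vp>1\}$.
\end{lem}

\begin{proof}
The form $\omega^T=\ddb\log\vp$ is semipositive, with kernel spanned by
$r\del_r$ and $\xi$. Hence $\ddb\chi(\log\vp)$, where
$\chi'(s)=2+\arctan s$, is a complete K\"ahler metric on $Y^*$. As on any
K\"ahler cone, $\Ric(\Omega)$ is dilation invariant and has $r\del_r$ and
$\xi$ in its kernel. So $\Ric(\Omega)\geq-N\omega^T$ for all large $N$. Set
\[
\Phi=\vp+N\log\frac{\vp}{\vp+2N}.
\]
Since $\ddb\log(\vp+2N)\leq\Omega/(2N)$, we have
$\Ric(\Omega)+\ddb\Phi\geq\Omega/2$. Moreover $\Phi\leq\vp$, and $\vp-\Phi$ is
bounded on $\{\vp>1\}$. The estimate therefore gives $v$ with
$\|v\|\leq C\|\dbar u\|$ such that $u-v$ lies in the space $E_N$ of
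holomorphic functions in $L^2(Y^*,e^{-\Phi}d\nu)$.

It remains to see that $E_N\subset E$ for large $N$. The closure of the
flow of $\xi$ is a compact torus acting unitarily on $E_N$, so homogeneous
functions span a dense subspace. Integrability at the vertex forces their
degrees to exceed $N-m$. A holomorphic function on $Y^*$, homogeneous of
positive degree, is bounded near the vertex. It thus extends to the
normalization of $Y$, where it is a regular function by Taylor expansion.
The quotient of the normalization of $\cH$ by $\cH$ is a finite module
supported at the vertex, so it vanishes in high degrees. For large $N$,
then, the homogeneous elements of $E_N$ lie in $\cH$. As $\Phi\leq\vp$, this
gives $E_N\subset E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bergman}]
Let $y$ be a point where $k=\vp(y)$ is large. Choose K\"ahler normal
coordinates of order four at the point $k^{-1/2}y$ of the compact set
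$\{\vp=1\}$. Transport them to $y$ by dilation and multiply them by
$\sqrt k$. In the resulting coordinates $z_1,\dots,z_m$, uniformly in $y$,
\[
\begin{aligned}
\vp&=2\operatorname{Re}P+|z|^2+k^{-1}Q+O(k^{-3/2}|z|^5),\\
\det(\vp_{a\bar b})&=1+k^{-1}\Delta Q+O(k^{-3/2}|z|^3).
\end{aligned}
\]
Here $P$ is holomorphic, $Q$ is a real polynomial of bidegree $(2,2)$ with
bounded coefficients, and $\Delta=\sum\del_a\del_{\bar a}$. In particular
$\sigma=\sigma(y)=-\frac12\Delta^2Q$.

Let $\gamma$ be the probability measure on $\C^m$ with density
$\pi^{-m}e^{-|z|^2}$, and put $G=\Delta Q-Q$. On the ball
$D=\{|z|<\log k\}$,
\[
e^{-\vp}d\nu=\big(1+o(k^{-1})\big)\,|e^{-P}|^2\,d\gamma_k,\qquad
d\gamma_k=(1+k^{-1}G)\,d\gamma .
\]
For polynomials $F$ one has $\int F\,d\gamma=(e^\Delta F)(0)$. Thus
$\int G\,d\gamma=\frac12\Delta^2Q=-\sigma$ and
$\int\del_b\del_{\bar a}G\,d\gamma=0$. Integration by parts gives
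\[
\int z_a\bar z_b\,G\,d\gamma
=\delta_{ab}\int G\,d\gamma+\int\del_b\del_{\bar a}G\,d\gamma
=-\sigma\delta_{ab}.
\]
Write $z_0=1$. Since $\gamma_k$ is invariant under $z\mapsto e^{i\theta}z$, and
the Gaussian tails outside $D$ are smaller than any power of $k$, we obtain
\begin{equation}\label{gram}
\int_Dz_a\bar z_b\,d\gamma_k=(1-\sigma/k)\,\delta_{ab}+o(k^{-1})
\qquad(0\leq a,b\leq m).
\end{equation}

For $f\in E$, let $\sum_{a=0}^mj_a(f)z_a$ be the first order Taylor
polynomial of $fe^{-P}$ at $y$. By circle invariance, the remainder is
orthogonal to every $z_a$ in $L^2(D,\gamma_k)$. In particular
$|j_a(f)|\leq C\|f\|$. Let $u_a$ equal $z_ae^P$ on $D$ and $0$ elsewhere. Then
\eqref{gram} gives
\[
\begin{aligned}
\langle f,u_a\rangle&=(1-\sigma/k)\,j_a(f)+o(k^{-1})\|f\|,\\
\langle u_a,u_b\rangle&=(1-\sigma/k)\,\delta_{ab}+o(k^{-1}).
\end{aligned}
\]
Cutting $u_a$ off smoothly in the shell $\log k-1<|z|<\log k$ changes it by
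$O(k^{-2})$ in norm, and the $\dbar$ of the result has norm $O(k^{-2})$. By
Lemma~\ref{dbar}, $u_a$ is within $O(k^{-2})$ of $E$. So the vector
$\kappa_a\in E$ representing the functional $j_a$ satisfies
$\|\kappa_a-(1+\sigma/k)u_a\|=o(k^{-1})$, and hence
\[
\sum_ij_a(f_i)\overline{j_b(f_i)}=\langle\kappa_b,\kappa_a\rangle
=(1+\sigma/k)\,\delta_{ab}+o(k^{-1}).
\]
These sums are the value, the first derivatives and the complex Hessian at
$y$ of the function $K|e^{-P}|^2$. Since
$\psi-\vp=\log(K|e^{-P}|^2)-|z|^2+O(|z|^4)$, at $y$ we have
\[
B=1+\sigma/k+o(k^{-1}),\qquad
|d(\psi-\vp)|_\Omega+|\ddb\psi-\Omega|_\Omega=o(k^{-1}).
\]
Finally, $\ell-\vp=\frac12r\del_r(\psi-\vp)$ and
$|r\del_r|_\Omega=O(\sqrt k)$.
\end{proof}

\section{Test Configurations and Powers of Peak Functions}\label{sec:weights}

The peak function at $x\in Y^*$ is the unit vector
\[
e_x=\sum_i\alpha_if_i\in E,\qquad \alpha_i=\overline{f_i(x)}/\sqrt{K(x)} .
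\]
Note that $|\alpha_i|^2=p_i(x)$ and $e_x(x)^2=K(x)$. Complete $e_x$ to an
orthonormal basis of $E$ by functions $g_j$. These form a basis of the
subspace of functions vanishing at $x$. So they have no other common zero,
and their differentials span the cotangent space at $x$. From
$K=|e_x|^2+\sum|g_j|^2$ we see that $|e_x|^2/K<1$ away from $x$, and that in
coordinates centred at $x$,
\[
\log\frac{K}{|e_x|^2}=\log\Big(1+\sum_j|g_j/e_x|^2\Big)
=\sum_{a,b}\psi_{a\bar b}(x)z_a\bar z_b+O(|z|^3),
\]
with $(\psi_{a\bar b}(x))$ positive definite. Thus $\nu_\psi$ is a smooth
positive measure. For any open set $U\Subset Y^*$ containing $x$, Laplace's
method gives
\begin{equation}\label{laplace}
\int_U\big(|e_x|^2/K\big)^q\,d\nu_\psi=(1+o(1))\,q^{-m}\qquad(q\to\infty).
\end{equation}

\begin{lem}\label{count}
For real $a,b$ and a positive integer $q$, let $V_q(a,b)$ be the span of
the $f_i$ with $\lambda_i\leq qa$ and $w_i\geq qb$. Then
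\[
\liminf_{q\to\infty}\,q^{-m}\dim V_q(a,b)\ \geq\ \nu_\psi\{\ell<a,\ h>b\}.
\]
\end{lem}

\begin{proof}
Fix a nonempty open set $U\Subset\{\ell<a,\ h>b\}$, and write
$\|f\|_q^2=\int_U|f|^2K^{-q}d\nu_\psi$. Taking an orthonormal basis of
$V_q=V_q(a,b)$ for this norm shows that
\[
\dim V_q=\int_U\beta_q\,d\nu_\psi,\qquad
\beta_q(x)=\sup_{0\neq f\in V_q}\frac{|f(x)|^2K(x)^{-q}}{\|f\|_q^2}.
\]
By Fatou's lemma and the arbitrariness of $U$, it suffices to show that
$\liminf q^{-m}\beta_q(x)\geq1$ for each $x\in U$.

Expand $e_x^q=\sum_I\alpha_If_I$ over $I=(i_1,\dots,i_q)$, where $\alpha_I$
and $f_I$ are the products of the corresponding $\alpha_i$ and $f_i$. Let
$\lambda_I$ and $w_I$ be the sums of the corresponding $\lambda_i$ and $w_i$.
Call $I$ \emph{good} if $\lambda_I\leq qa$ and $w_I\geq qb$, and \emph{bad}
otherwise. There are finitely many good $I$, and for these $f_I\in V_q$ by
\eqref{filt}. Thus
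\[
s_q=\sum_{I\text{ good}}\alpha_If_I\in V_q .
\]

We bound the bad terms by Chernoff's argument. The two sums
\[
\sum_ip_i(x)\,e^{\epsilon(\lambda_i-a)},\qquad
\sum_ip_i(x)\,e^{\epsilon(b-w_i)}
\]
equal $1$ at $\epsilon=0$, where their derivatives $\ell(x)-a$ and $b-h(x)$
are negative. Fix $\epsilon>0$ for which both are at most some $\delta<1$.
Then
\[
\sum_{I\text{ bad}}|\alpha_I|^2\leq
\sum_I|\alpha_I|^2\big(e^{\epsilon(\lambda_I-qa)}+e^{\epsilon(qb-w_I)}\big)
\leq2\delta^q .
\]
Since $\sum_I|f_I|^2=K^q$, the Cauchy--Schwarz inequality gives
$|e_x^q-s_q|^2\leq2\delta^qK^q$ everywhere on $Y^*$. Consequently
$|s_q(x)|^2K(x)^{-q}\to1$, while $\|s_q\|_q^2=(1+o(1))q^{-m}$ by
\eqref{laplace}. Taking $f=s_q$ in the definition of $\beta_q(x)$ finishes
the proof.
\end{proof}

\begin{prop}\label{weight}
If all $w_i\geq0$, then for every $\tau>0$,
\[
\int_{Y^*}h\,e^{-\tau\ell}\,d\nu_\psi\leq\frac{b_0\,m!}{\tau^{m+1}}.
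\]
\end{prop}

\begin{proof}
Integrate Lemma~\ref{count} against $\tau e^{-\tau a}\,da\,db$ over $a,b>0$.
The integral of $\nu_\psi\{\ell<a,\ h>b\}$ is
$\int he^{-\tau\ell}d\nu_\psi$. The integral of $q^{-m}\dim V_q(a,b)$ is
\[
q^{-m}\sum_i\frac{w_i}{q}\,e^{-\tau\lambda_i/q}=q^{-m-1}Z_1(\tau/q),
\]
which tends to $b_0\,m!\,\tau^{-m-1}$ by \eqref{chars}. Now apply Fatou's
lemma.
\end{proof}

For example, take the flat cone $\C^m$ with $\vp=|z|^2$, and give $z_j$ the
weight $v_j\geq0$. Then $\psi=\ell=\vp$ and $h=\sum v_j|z_j|^2$, and both sides
of the inequality equal $\tau^{-m-1}\sum v_j$.

\section{The Lower Bound for the Calabi Functional}\label{sec:proof}

For a continuous function $u$ of polynomial growth on $\{\vp\geq1\}$, write
\[
I_\tau(u)=\int_{\{\vp\geq1\}}u\,e^{-\tau\vp}\,d\nu .
\]
All asymptotics in $\tau$ refer to $\tau\downarrow0$. By the product form of
$\nu$, if $u=o(\vp^p)$ with $p\geq0$ then $I_\tau(u)=o(\tau^{-m-p})$, and
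likewise with $O$ in place of $o$.

The characters can be written as integrals of this kind. A dilation shows
that $\int_{Y^*}|f_i|^2e^{-(1+\tau)\vp}d\nu=(1+\tau)^{-m-\lambda_i}$. Multiply
by $w_i^p$ and sum over $i$. The region $\{\vp<1\}$ contributes $O(1)$,
because $\sum\lambda_i^p|f_i|^2$ increases along rays. With $t=\log(1+\tau)$
we obtain
\begin{equation}\label{trace}
I_\tau\Big(B\sum_iw_i^p\,p_i\Big)=e^{-mt}Z_p(t)+O(1)\qquad(p=0,1,2).
\end{equation}
Since $B\to1$, the case $p=0$ gives
$Z_0(t)\sim t^{-m}\int e^{-\vp}d\nu$. Integrating in $\vp$ for the second
formula, we get
\begin{equation}\label{vol}
a_0\,n!=\int_{Y^*}e^{-\vp}d\nu>0,\qquad
I_\tau(\vp)=\frac{a_0\,m!}{\tau^{m+1}}+O(1).
\end{equation}

\begin{thm}[Collins--Sz\'ekelyhidi]\label{main}
Let $(Y,\xi)$ be a polarized affine variety of dimension $n+1$, smooth away
from its vertex, and let $T$ be a torus of automorphisms whose Lie algebra
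contains $\xi$. For every $T$-equivariant test configuration, with central
fibre $Y_0$ and induced action $\eta$, and every K\"ahler metric $\Omega$
compatible with $\xi$,
\[
\|\eta\|_\xi\cdot\Cal_Y(\Omega)\geq-c(n)\,\Fut(Y_0,\xi,\eta),
\qquad c(n)=4\sqrt{n!\,\pi^{n+1}} .
\]
\end{thm}

\begin{proof}
By \eqref{shift} we may assume that $b_0=0$, so that $\Fut=-b_1$ and
$\|\eta\|_\xi^2=c_0$. Recall that $|h|\leq C\ell=O(\vp)$ on $\{\vp\geq1\}$.

Apply Proposition~\ref{weight} to the shifted weights
$w_i+C\lambda_i\geq0$, and discard the region $\{\vp<1\}$:
\[
\int_{\{\vp\geq1\}}(h+C\ell)\,e^{-\tau\ell}\,d\nu_\psi
\leq\frac{Ca_0\,m!}{\tau^{m+1}}.
\]
By Proposition~\ref{bergman}, uniformly for $\tau\leq1$ as $\vp\to\infty$,
\[
(h+C\ell)\,e^{-\tau\ell}d\nu_\psi
=\big(h+C\vp+o(1)+\tau\,o(\vp)\big)\,e^{-\tau\vp}d\nu .
\]
The left side of the inequality is therefore
$I_\tau(h)+CI_\tau(\vp)+o(\tau^{-m})$, and \eqref{vol} gives
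\begin{equation}\label{one}
I_\tau(h)\leq o(\tau^{-m}).
\end{equation}

Next insert the expansion of $B$ into \eqref{trace} with $p=1$ and $p=2$. In
the second case we use $h^2\leq\sum w_i^2p_i$. Since $b_0=0$ and
$t\sim\tau$, we find
\begin{gather}
I_\tau(h)+I_\tau(h\sigma/\vp)=\big(b_1\,n!+o(1)\big)\tau^{-m},\label{two}\\
I_\tau(h^2)\leq\big(c_0\,(m+1)!+o(1)\big)\tau^{-m-2}.\label{three}
\end{gather}
In particular $I_\tau(h)=O(\tau^{-m})$. Now
$\frac{d}{d\tau}I_\tau(u/\vp)=-I_\tau(u)$. Integrating this last bound once
over $[\tau,1]$, and \eqref{three} twice, gives
\begin{equation}\label{four}
I_\tau(h/\vp)=o(\tau^{-m}),\qquad
I_\tau(h^2/\vp^2)\leq\big(c_0\,n!+o(1)\big)\tau^{-m}.
\end{equation}

Subtract \eqref{one} from \eqref{two}, and use the first part of
\eqref{four} to replace $\sigma$ by $\sigma-\hat\sigma$. The Cauchy--Schwarz
inequality, the second part of \eqref{four}, and \eqref{cal} then yield
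\[
b_1\,n!\leq\liminf_{\tau\to0}\,
\tau^m I_\tau\Big(\frac h\vp\,(\sigma-\hat\sigma)\Big)
\leq\sqrt{c_0\,n!}\;\frac{\Cal_Y(\Omega)}{4\pi^{m/2}} .
\]
This is the required inequality.
\end{proof}

If the link has constant scalar curvature, then $\Cal_Y(\Omega)=0$, so every
test configuration has $\Fut\geq0$. This proves Corollary~\ref{maincor}.

\end{document}
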